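\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sym}{\mathrm{Sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Resonance widths and phase space tunneling]
{A short proof of the width asymptotics in multidimensional phase space tunneling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

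\begin{abstract}
We give a short proof of the theorem of Grigis and Martinez on the lowest
resonance $\rho_1$ of a potential well coupled to a Stark Hamiltonian:
$\Im\rho_1=-h^{3/2}f(h,\ln\frac1h)e^{-2S/h}$, where $2S$ is the imaginary part
of the action of a broken instanton and $f$ has a complete expansion in the
monomials $h^\ell(\ln\frac1h)^m$, $m\le\ell$. We compare $\rho_1$ with a real
number, obtained by removing the pole of the Stark resolvent from the reduced
scalar equation. The difference is given exactly by an integral concentrated in
a layer of thickness $h$, and one Agmon estimate suffices to evaluate it. The
proof also gives a formula for the leading coefficient.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the semiclassical system on $\R^n$, $n\ge2$,
\[
P=\begin{pmatrix}P_1&h\,r_{1,2}\\ h\,r_{1,2}^*&P_2\end{pmatrix},\qquad
P_1:=-h^2\Delta+x_n-\mu,\qquad P_2:=-h^2\Delta+\tau V_2(x).
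\]
Here $\mu,\tau>0$ are small, $x=(x',x_n)$, and
$r_{1,2}=\sum_{|\alpha|\le1}c_\alpha(x)(hD)^\alpha$. The $c_\alpha$ may depend
polynomially on $h$, and $r_{1,2}(x,\xi)$ stands for the principal symbol. The
potential satisfies
\begin{equation}\label{H1}
V_2\ge0,\qquad V_2^{-1}(0)=\{0\},\qquad V_2''(0)>0,\qquad
\liminf_{|x|\to\infty}V_2>0,
\end{equation}
and, for some $\delta>0$,
\begin{equation}\label{H2}
\begin{gathered}
V_2\text{ and the }c_\alpha\text{ are holomorphic and bounded near}\\
\widetilde{\mathcal S}_\delta:=\{x\in\C^n\,;\ |\Im x|\le\delta\la\Re x_n\ra^{1/2}\}.
\end{gathered}
\end{equation}
Let $P_\theta$ be the result of the substitution $x_n\mapsto x_n-i\theta$ in
$P$, with $\theta>0$ small and fixed. A number $z$ near $0$ is a
\emph{resonance} if $P_\theta u=zu$ has a nonzero solution in $L^2\oplus L^2$.

The zero set of $p_2:=\xi^2+\tau V_2$ is the point $(0,0)$. It does not belong
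to the zero set of $p_1:=\xi^2+x_n-\mu$, although its projection lies in the
classically allowed region of $p_1$. The ground state of $P_2$ therefore decays
by tunneling in phase space. Exponential upper bounds for such widths are given
in \cite{Ma1,Ma2}, and sharp results in dimension one in \cite{Na1,Ba}. In
higher dimension, the complete asymptotics is due to Grigis and Martinez
\cite{GrMa2}, and theirs is the only proof known to us. They conjugate $P$ to a
predissociation problem like that of \cite{GrMa1}. A WKB solution is then
carried through a level crossing with Weber functions \cite{Pe}, and through a
caustic with Airy integrals \cite{HeSj2}. Its justification requires an exotic
pseudodifferential calculus and a propagation argument in $h$-dependent domains
\cite{FuLaMa}.

Our purpose is to prove the same theorem without any of these tools. The
argument has three steps.

First, we pass to the representation where $P_1$ is the multiplication by
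$s:=y_n-\mu$, and we eliminate the first component. The resolvent of $P_1$ is
now a function of $t:=s/h$, so it commutes with every Agmon weight. The crossing
and the caustic both collapse onto the hyperplane $s=0$.

Second, we replace the function $1/t$, which defines this resolvent, by the
entire function $(1-e^{-t^2/M^2})/t$. The new problem is self-adjoint and has a
real eigenvalue $\lambda_0$. The difference $\rho_1-\lambda_0$ is given by an
exact formula containing the factor $e^{-t^2/M^2}$. Hence the outgoing wave
never has to be followed.

Third, we construct approximate solutions of both problems with one phase and
with amplitudes depending on $(y,t)$. The logarithms come from the primitives
of $1/t$.

Several ingredients are borrowed. The representation of $P_1$ is that of
\cite{AvHe}. Its square is the conjugation used in \cite{GrMa2}, and the
underlying change of variables appears locally in the proof of Lemma~2.1 there.
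Our Lemma~\ref{split} is a variant of their Lemma~4.2, and we prove it from
scratch. Comparison with a self-adjoint problem is a classical way to compute
widths: see \cite{HeSj2}, and especially Howland's method as presented in
\cite{FrHe}, where the reference is the mean of the two continuations of the
resolvent. The transport equations at the well and the logarithmic correction
of the weight come from \cite{HeSj1}. For Agmon estimates with symbols
holomorphic in the momentum, see \cite{Na2}. Two-scale amplitudes are a standard
device of matched asymptotics.

Section~2 contains the geometry and Section~3 the statement. The reduction and
the approximate solutions are in Section~4, the Agmon estimate in Section~5, and
the comparison with the true solutions in Section~6. The width is computed in
Section~7. One lemma is proved in the appendix.

\section{Geometrical Preliminaries}

We write $\e:=(0,\dots,0,1)$. Constants denoted by $C_1$ do not depend on
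$\mu$, $\tau$, or on the parameters introduced later.

Let $d$ be the distance to $0$ for the metric $V_2dx^2$. Near $0$, it is
analytic, $|\nabla d|^2=V_2$, and $d''(0)=(V_2''(0)/2)^{1/2}$ (see
\cite{HeSj1}). Set $\varphi_2:=\sqrt\tau\,d$ and
\[
\Sigma_\pm:=\{(x,\pm i\nabla\varphi_2(x))\,;\ x\in\C^n\text{ near }0\}.
\]
Following \cite{GrMa2}, we look for points $\rho_\pm\in\Sigma_\pm\cap p_1^{-1}(0)$
lying on the same complex integral curve of $H_{p_1}$. The \emph{broken
instanton} $\gamma$ is the loop that goes from $(0,0)$ to $\rho_+$ along
$H_{p_2}$ in $\Sigma_+$, then to $\rho_-$ along $H_{p_1}$, and back to $(0,0)$
along $H_{p_2}$ in $\Sigma_-$. We define $S$ by
\begin{equation}\label{defS}
2S:=\Im\int_\gamma\xi\,dx .
\end{equation}

Let $F(\xi):=\frac13\xi_n^3+\xi_n\xi'^2$, so that $\partial_nF=\xi^2$. The
canonical map $\kappa(x,\xi):=(x+\nabla F(\xi),\xi)=(y,\eta)$ transforms $p_1$
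and $p_2$ into
\[
s:=y_n-\mu\qquad\text{and}\qquad
\widetilde p_2(y,\eta):=\eta^2+\tau V_2(y-\nabla F(\eta)).
\]
For small $\tau$, the map $x\mapsto y=x-\tau\nabla F(\nabla d(x))$ is invertible
on a fixed neighborhood of $0$. The function
$\varphi(y):=\varphi_2(x)-2F(\nabla\varphi_2(x))$ satisfies
$\nabla\varphi(y)=\nabla\varphi_2(x)$. Thus
$\kappa(\Sigma_\pm)=\{\eta=\pm i\nabla\varphi(y)\}$, and
\begin{equation}\label{eik}
|\nabla\varphi|^2=\tau V_2\big(y+\nabla F(\nabla\varphi)\big).
\end{equation}
Moreover $\varphi''(0)=\varphi_2''(0)$, and $\tau^{-1/2}\varphi=d+\Oh(\tau)$
with all derivatives. In particular, $\varphi$ is strictly convex on a fixed
ball $\mathcal B$ centered at $0$, of radius less than $1$.

\begin{lemma}\label{geom}
For $\mu$ and $\tau$ small enough, there is exactly one pair $(\rho_+,\rho_-)$
near $(0,0)$. It is given by $\kappa(\rho_\pm)=(y_*,\pm i\sigma\e)$, where $y_*$
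is the minimum point of $\varphi$ on $\{s=0\}$ and
$\sigma:=\partial_n\varphi(y_*)>0$. Moreover $S=\varphi(y_*)>0$.
\end{lemma}

\begin{proof}
In the variables $(y,\eta)$, $H_{p_1}=-\partial_{\eta_n}$. Hence $\rho_\pm$
lie above the same point $y$, with $s=0$ and $\nabla_{y'}\varphi(y)=0$. By the
implicit function theorem, these equations have a unique small solution $y_*$.
It is real and $\Oh(\mu)$, uniformly in $\tau$. Convexity gives
$\sigma\mu\ge\varphi(y_*)>0$. Finally $\xi\,dx=\eta\,dy-2\,dF$, and the three
arcs of $\gamma$ contribute $i\varphi(y_*)$, $0$ and $i\varphi(y_*)$ to
$\int\eta\,dy$.
\end{proof}

We now extend the phase to $\R^n$. Fix $r_0>0$ with $d>3r_0$ on
$\partial\mathcal B$. Take a smooth $\chi_0$ with $0\le\chi_0'\le1$, such that
$\chi_0(r)=r$ for $r\le r_0$ and $\chi_0$ is constant for $r\ge2r_0$. Set
$\phi:=\sqrt\tau\,\chi_0(\varphi/\sqrt\tau)$ in $\mathcal B$, and extend it by a
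constant. All the derivatives of $\phi$ are $\Oh(\sqrt\tau)$. Since
$S\le C_1\sqrt\tau\mu^2$, for small $\mu$ we have $\phi=\varphi$ near the
compact convex set
\[
K:=\{\phi\le S\}.
\]
Convexity and the Lipschitz property of $\phi$ give
\begin{equation}\label{convex}
K\cap\{s\ge0\}=\{y_*\},\qquad \phi\ge S+\sigma s\ \text{ near }K,\qquad
\phi\ge S-C|s|\ \text{ on }\R^n.
\end{equation}
Define the real function $W$ and the real vector field $X$ by
\[
W:=\widetilde p_2(y,i\nabla\phi),\qquad
iX:=\partial_\eta\widetilde p_2(y,i\nabla\phi).
\]

\begin{lemma}\label{WX}
For $\tau$ small enough, $W\ge0$, $W=0$ near $K$, and
\[
W+|\nabla\phi|^2\ge\phi/C,\qquad |X-2\nabla\phi|\le C_1\tau|\nabla\phi|.
\]
\end{lemma}

\begin{proof}
We have $W+|\nabla\phi|^2=\tau V_2(y+\nabla F(\nabla\phi))\ge\min(|y|^2,1)/C$,
which gives the first inequality. Outside $\mathcal B$, $W=\tau V_2$. Inside,
subtracting \eqref{eik} gives
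$W=(1-\chi_0'^2)|\nabla\varphi|^2(1+\Oh(\tau))$. The last inequality follows from
$X=2\nabla\phi-\tau F''(\nabla\phi)\nabla V_2(y+\nabla F(\nabla\phi))$.
\end{proof}

In particular $X\cdot\e>0$ at $y_*$. Also, the backward flow of $X$ preserves
the sublevel sets of $\phi$ near $K$ and contracts them exponentially to $0$,
together with its derivatives. So, if $f$ is smooth near $K$ and $f(0)=0$, then
\begin{equation}\label{transp}
b(y):=\int_{-\infty}^0f(e^{rX}y)\,dr\quad\text{is a smooth solution of }\
X\cdot\nabla b=f\ \text{ near }K.
\end{equation}

\section{Main Result}

Let $e_1<e_2$ be the two lowest eigenvalues of
$-\Delta+\tau\la V_2''(0)x,x\ra/2$. Note that $e_1=\Delta\phi(0)$. We set
$\varepsilon_0:=(e_2-e_1)/2$ and
$\mathcal D:=\{z\in\C\,;\ |z-e_1h|\le\varepsilon_0h\}$.

\begin{theorem}[Grigis--Martinez]\label{main}
Assume \eqref{H1} and \eqref{H2}. There exist $\mu_0,\tau_0>0$ such that the
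following holds for $0<\mu\le\mu_0$ and $0<\tau\le\tau_0$. For small $h$, the
operator $P$ has exactly one resonance $\rho_1$ in $\mathcal D$. It satisfies
$\rho_1=e_1h+\Oh(h^2)$ and
\[
\Im\rho_1=-h^{\frac32}f\big(h,\ln\tfrac1h\big)e^{-2S/h},\qquad
f\big(h,\ln\tfrac1h\big)\sim\sum_{0\le m\le\ell}f_{\ell,m}h^\ell\big(\ln\tfrac1h\big)^m .
\]
If $r_{1,2}(\rho_+)\ne0$, then $f_{0,0}>0$.
\end{theorem}

\begin{remark}
In \cite{GrMa2}, the bound on $\tau$ is allowed to depend on $\mu$. Here it does
not. The value of $f_{0,0}$ is given in \eqref{f00}.
\end{remark}

\begin{remark}
Formula (2.2) of \cite{GrMa2} calls $S$ the imaginary part of the action of the
whole loop. The constant $S(\mu)$ that is used in the proof there, and that
belongs in $e^{-2S/h}$, is the imaginary part of the action of half the loop.
This is the normalization \eqref{defS}.
\end{remark}

Besides the properties of $d$ recalled above, we use the following standard
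results.
\begin{itemize}
\item The harmonic approximation \cite{HeSj1}: the spectrum of $P_2$ consists of
a simple eigenvalue $E_1=e_1h+o(h)$ and a subset of $[e_2h+o(h),\infty)$.
\item The elementary calculus \cite[Chapter~2]{Ma3}: an amplitude of $3n$
variables, bounded with all its derivatives, defines an operator whose $L^2$
norm is controlled by finitely many of these bounds, and whose symbol has the
usual stationary phase expansion.
\item The analytic Fredholm theorem and Laplace's method.
\end{itemize}

\section{Reduction and WKB Constructions}

We write $\|u\|_{\pm1}:=\|\la hD\ra^{\pm1}u\|$. The unitary operator
$\U:=e^{-iF(hD)/h}$ commutes with $hD$ and preserves the Schwartz space. Since
$\U x\,\U^{-1}=y-\nabla F(hD)$, we have
\[
\U P_1\U^{-1}=s .
\]

\subsection{Two scalar problems}
For a large constant $M\ge4\varepsilon_0$, set
\[
g_1(t):=\frac1t,\qquad g_0(t):=\frac{1-e^{-t^2/M^2}}{t}.
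\]
Let $P_{2,\theta}$ and $R_\theta$ be obtained from $P_2$ and $r_{1,2}$ by the
substitution $x\mapsto x-i\theta\e$. The same substitution in $r_{1,2}^*$ gives
$R_{-\bar\theta}^*$. For $z\in\mathcal D$ and $j\in\{0,1\}$, we define
\[
Q^j_\theta(z):=P_{2,\theta}-z-h\,R_{-\bar\theta}^*\,
g_j\Big(\frac{P_1-i\theta-z}{h}\Big)R_\theta\ :\ H^1\to H^{-1}.
\]
The parameter $\theta$ varies in the strip
\[
\Theta_1:=\{Mh/2<\Re\theta<\theta_0\}\qquad\text{or}\qquad
\Theta_0:=\{|\Re\theta|<2Mh\},
\]
with $\theta_0>0$ small. In both cases, the operator $g_j(\cdots)$ has norm at
most $C_1/M$.

Suppose that $u=(u_1,u_2)\in L^2\oplus L^2$ solves $P_\theta u=zu$. The second
equation gives $u_2\in H^1$, and the first one gives
$u_1=-h(P_1-i\theta-z)^{-1}R_\theta u_2$. It follows that $z\in\mathcal D$ is a
resonance if and only if $Q^1_\theta(z)$ has a nontrivial kernel.

\begin{lemma}\label{spec}
Let $M$ be large enough and $h$ small enough. For $j=0,1$, there is exactly one
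$\lambda_j\in\mathcal D$ such that $Q^j_\theta(\lambda_j)$ has a nontrivial
kernel, and it does not depend on $\theta\in\Theta_j$. Thus $\lambda_1=\rho_1$.
The number $\lambda_0$ is real.

Moreover, let $\theta=\pm Mh\in\Theta_j$ and $|z-e_1h|\le\varepsilon_0h/2$. If
$\|w\|=1$ and $\|Q^j_\theta(z)w\|_{-1}\le\epsilon\le h^2$, then
$|z-\lambda_j|\le C\epsilon$, and $\|v-w\|_1\le C\epsilon/h$ for some
$v\in\ker Q^j_\theta(\lambda_j)$.
\end{lemma}

\begin{proof}
The operator $Q:=Q^j_\theta(z)$ becomes coercive on $H^1$ after addition of a
compactly supported potential. So it is Fredholm of index $0$. It is
holomorphic in $\theta$, and an imaginary shift of $\theta$ amounts to a
conjugation by a real translation. For fixed $z$, the set of $\theta$ where $Q$
is not invertible is therefore a union of vertical lines. By the analytic
Fredholm theorem, it is empty or equal to $\Theta_j$.

Now let $\theta=\pm Mh\in\Theta_j$, and put $\|u\|_E^2:=\la(P_2+h)u,u\ra$. We have
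$\|u\|_1\le h^{-1/2}\|u\|_E$ and $|\nabla V_2|\le C\sqrt{V_2}$. Hence
\[
|\la(Q-P_2+z)u,v\ra|\le\epsilon_M\|u\|_E\|v\|_E,\qquad
\epsilon_M:=C/M+C_M\sqrt h .
\]
Let $u_0$ be the normalized ground state of $P_2$. For $z\in\mathcal D$, the form
of $P_2-z$ is uniformly coercive on $u_0^\perp$ for the norm $\|\cdot\|_E$. So is
the form of $Q$ when $\epsilon_M$ is small. Thus there is a unique
$v(z)\in u_0+u_0^\perp$ such that $Qv(z)$ is a multiple $E(z)u_0$ of $u_0$. Both
$v(z)$ and $E(z)$ are holomorphic, and
\[
\|v(z)-u_0\|_E\le C\epsilon_M\sqrt h,\qquad |E(z)-E_1+z|\le C\epsilon_Mh .
\]
The kernel of $Q$ is nontrivial exactly when $E(z)=0$. By Rouch\'e's theorem,
$E$ has a unique zero $\lambda_j$ in $\mathcal D$. By Cauchy's inequalities,
$|E(z)|\ge|z-\lambda_j|/2$ and $\|v(z)-v(\lambda_j)\|_1\le C|z-\lambda_j|/h$ for
$|z-e_1h|\le\varepsilon_0h/2$. Since $Q^0_0(z)^*=Q^0_0(\bar z)$, uniqueness
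forces $\lambda_0\in\R$.

For the last assertion, write $w=\alpha v(z)+w^\perp$ with $w^\perp\perp u_0$.
Coercivity gives $\|w^\perp\|_E\le C\epsilon h^{-1/2}$. Hence
$\|w^\perp\|_1\le C\epsilon/h$, and $1/C\le|\alpha|\le C$. Pairing $Qw$ with
$u_0$ gives $\alpha E(z)=\Oh(\epsilon)$. We take $v:=\alpha v(\lambda_j)$.
\end{proof}

From now on $M$ is fixed. We treat two cases together: $(j,\theta)=(1,Mh)$,
marked by the upper sign, and $(j,\theta)=(0,-Mh)$, marked by the lower sign. We
write $\widetilde A:=\U A\,\U^{-1}$ for any operator $A$, and we set $t:=s/h$,
$g:=g_j$ and
\begin{equation}\label{defQ}
Q(z):=\widetilde Q^j_\theta(z)
=\widetilde P_{2,\theta}-z-h\,\widetilde R_{-\theta}^*\;g(t\mp iM-z/h)\,\widetilde R_\theta .
\end{equation}
The middle factor in the last term is a multiplication operator.

\subsection{The conjugated coefficients}
Let $\Sym_\nu$ be the class of symbols $a(y,\eta;h)$ that are holomorphic in
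$|\Im\eta|<\nu$, are bounded there with all their derivatives, and have an
asymptotic expansion in powers of $h$. We denote by $\Op$ the left
semiclassical quantization.

\begin{lemma}\label{calc}
Let $a\in\Sym_\nu$, with principal symbol $a^0$.
\begin{itemize}
\item[(i)] If $|\nabla\phi|\le\nu/2$, then $e^{\phi/h}\Op(a)e^{-\phi/h}$ has a
symbol in $\Sym_{\nu/2}$, equal to
$\big(a+\frac h2\operatorname{tr}(\phi''\partial_\eta^2a)\big)(y,\eta+i\nabla\phi)+\Oh(h^2)$.
\item[(ii)] If $\Psi$ is real and Lipschitz with $|\nabla\Psi|\le\nu/2$, then
$\|e^{\Psi/h}\Op(a)e^{-\Psi/h}\|$ is bounded in terms of $\nu$ and finitely many
seminorms of $a$.
\item[(iii)] There are $B_{jk},B_\alpha\in\Op(\Sym_\nu)$, with $B_{jk}$
controlled by $a^0$ alone, such that
\[
\Op(a)=a^0(y,0)+\partial_\eta a^0(y,0)\cdot hD+\sum_{j,k}hD_jB_{jk}hD_k
+h\sum_{|\alpha|\le1}B_\alpha(hD)^\alpha .
\]
\end{itemize}
\end{lemma}

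\begin{proof}
(i) After a shift of the $\eta$-contour, the operator has the amplitude
$a\big(y,\eta+i\int_0^1\nabla\phi(ry+(1-r)\tilde y)\,dr\big)$.

(ii) For $b\in\R^n$ with $|b|<\nu$, the operator
$e^{b\cdot y/h}\Op(a)e^{-b\cdot y/h}=\Op(a(y,\eta+ib))$ is uniformly bounded.
Divide $\R^n$ into cubes of side $h$. Choosing $b$ along the line that joins two
cubes $I$ and $J$, we get
$\|\mathbf 1_I\Op(a)\mathbf 1_J\|\le Ce^{-3\nu\operatorname{dist}(I,J)/4h}$.
Schur's test concludes.

(iii) Apply Taylor's formula to $a^0$ at $\eta=0$, and commute one derivative.
\end{proof}

In the next lemma, $c$ is one of the coefficients $V_2(x-i\theta\e)$,
$c_\alpha(x-i\theta\e)$, $\overline{c_\alpha(x+i\theta\e)}$, with
$\theta=\pm Mh$. We fix $\chi\in C^\infty(\R)$, equal to $1$ on $(-\infty,2]$ and
to $0$ on $[4,\infty)$.

\begin{lemma}\label{split}
There is $\nu>0$, depending only on $n$ and $\delta$, such that
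$\widetilde c=\widehat c+\check c$, with the following properties. The operator
$\widehat c$ has a symbol in $\Sym_\nu$, equal to
\[
\chi(y_n)\,c(y-\nabla F(\eta))+(1-\chi(y_n))\,c(y)+hc'(y,\eta)+\Oh(h^2),
\]
where $c'$ depends only on $c|_{h=0}$ and vanishes at $\eta=0$. The operator
$\check c$ is uniformly bounded, and
\begin{gather}
\|\mathbf 1_{y_n\le1}\,\check c\|+\|\check c\,\mathbf 1_{y_n\le1}\|
=\Oh(e^{-\nu/2h}),\label{far}\\
|\la\check cw,w\ra|\le C_1\|hDw\|^2+\Oh(h)\|w\|_1^2 .\label{form}
\end{gather}
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

Let $\Psi$ be real and constant on $\{y_n>1\}$, with oscillation and Lipschitz
constant at most $\nu/8$. Then \eqref{far} and Lemma~\ref{calc}\,(ii) give,
uniformly in $\Psi$,
\begin{equation}\label{conj}
e^{\Psi/h}\check c\,e^{-\Psi/h}=\check c+\Oh(h^\infty),\qquad
e^{\Psi/h}\widetilde c\,e^{-\Psi/h}=\Oh(1).
\end{equation}
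We choose $\tau_0$ so small that this applies to $\Psi=\pm\phi$.

Now replace each $\widetilde c$ by $\widehat c$ in \eqref{defQ}, and conjugate by
$e^{\phi/h}$. The result is
\[
\Q(z)=L-z-hA'g(t\mp iM-z/h)A,
\]
where $L$, $A$, $A'$ are classical pseudodifferential operators. Let
$U\in C_0^\infty(\mathcal B)$ be such that each of its derivatives is bounded by
a power of $h^{-1}$. By pseudolocality, $AU=\Oh(h^\infty)$ in $L^2(y_n\ge1)$. So
\eqref{far} and \eqref{conj} give
\begin{equation}\label{QQ}
e^{\phi/h}Q(z)e^{-\phi/h}U=\Q(z)U+\Oh(h^\infty)\quad\text{in }H^{-1}.
\end{equation}
By Lemma \ref{calc},
\begin{equation}\label{L}
L=W+iX\cdot hD+\sum_{j,k}hD_j(\delta_{jk}+\tau B_{jk})hD_k
+h\sum_{|\alpha|\le1}B_\alpha(hD)^\alpha,
\end{equation}
where the symbols $b_{jk}$ of the $B_{jk}$ are bounded in $\Sym_{\nu/2}$
uniformly in $\tau$, $\mu$ and $M$.

Let $\ell_0+h\ell_1+\cdots$ be the symbol of $L$. Differentiating \eqref{eik}
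gives $\tau(\partial_nV_2)(y+\nabla F(\nabla\phi))=X\cdot\nabla\partial_n\phi$
near $K$. Lemmas \ref{calc}\,(i) and \ref{split} then show that, near $K$,
\begin{equation}\label{sub}
\ell_1(y,0)=\omega(y)\mp iM\,X\cdot\nabla\partial_n\phi,\qquad
\omega(0)=\Delta\phi(0)=e_1,
\end{equation}
with a function $\omega$ that is the same for both signs.

\subsection{Two-scale amplitudes}
We consider functions $f(y,t)$, to be evaluated at $t=s/h$. For a symbol $q$,
\begin{equation}\label{two}
\Op(q)\big[f(y,s/h)\big]=\big[q(y,hD_y+\e D_t)f\big](y,s/h).
\end{equation}
Suppose that all the derivatives of $q$ are $\Oh(\la\eta\ra^m)$. Suppose also
that all the derivatives of $f$ decay rapidly in $y$, are $\Oh(\la t\ra^p)$ for
$t\le0$, and are $\Oh(\la t\ra^{p'})$ for $t\ge0$. Integration by parts shows
that $q(y,hD_y+\e D_t)f$ satisfies the same bounds. Taylor's formula therefore
gives
\begin{equation}\label{taylor}
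q(y,hD_y+\e D_t)f\sim\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}
(\partial_\eta^\alpha q)(y,\e D_t)D_y^\alpha f,
\end{equation}
with remainders of size $h^N$ times these bounds. Each term is local in $y$.

Let $\E_k$ be the space of polynomials $f$ of degree at most $k$ in $\ln h$,
whose coefficients are smooth functions of $y$ near $K$ and of $t\in\R$, such
that:
\begin{itemize}
\item as $t\to+\infty$, all the derivatives of the coefficients are $\Oh(t^{p'})$
for some $p'$;
\item as $t\to-\infty$, there is an expansion, valid coefficientwise in $\ln h$
and with all derivatives,
\[
f\sim\sum_{p\ge0}\sum_{m\le k}c_{p,m}(y)\,t^{-p}\ln^m|ht| .
\]
\end{itemize}
Let $\E_k'$ be the subspace where all the $c_{0,m}$ vanish, and set
$\Lambda:=\ln h+\frac12\ln(1+t^2)\in\E_1$. We need four facts.

\begin{itemize}
\item[(a)] Modulo $\E_k'$, every $f\in\E_k$ equals
$\sum_{m\le k}c_{0,m}(y)\Lambda^m$. Moreover $D_t\Lambda^m\in\E'_{m-1}$,
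$t\E_k'\subset\E_k$ and $\E_0'\E_k\subset\E_k'$.
\item[(b)] If $q(y,\vartheta)$ is a symbol as above and $f\in\E_k$, then
$q(y,D_t)f-q(y,0)f\in\E_k'$.
\item[(c)] Every element of $\E'_{k-1}$ has a primitive with respect to $t$ in
$\E_k$.
\item[(d)] If $f\in\E_k$ vanishes for $y$ near $y_*$, then
$f(y,s/h)\sim\sum_{p\ge0}h^pf_p(y)$ near $K$, with smooth $f_p$. If
$f\in\E_k'$, then $f_0=0$.
\end{itemize}
Fact (a) is immediate. For (b), expand $q$ at $\vartheta=0$. The remainder of
order $N$ is a symbol applied to $D_t^Nf$, so it is $\Oh(|t|^{1-N})$ at
$-\infty$. For (c), subtract the derivative of
$\sum_mc_{1,m}\Lambda^{m+1}/(m+1)$ and integrate what is left from $-\infty$. For
(d), note that by \eqref{convex} the support of $f$ near $K$ lies in
$\{s\le-1/C\}$, where $t^{-p}\ln^m|ht|=h^ps^{-p}\ln^m|s|$.

Let $z=e_1h+\zeta_2h^2+\cdots$. The Taylor coefficients in $h$ of
$g(t\mp iM-z/h)$ belong to $\E_0'$. By \eqref{taylor}, (a) and (b), $\Q(z)$ acts
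as a formal series $\sum_ph^p\Q_p$ of operators that preserve each $\E_k$. Since
$W=0$ near $K$,
\[
\Q_0=q_0(y,D_t)D_t,\qquad
q_0(y,\vartheta):=iX(y)\cdot\e+\big(1+\tau b_{nn}(y,\vartheta\e)\big)\vartheta .
\]
For small $\tau$ we have $|\Re q_0|\ge|\vartheta|/2$, and $q_0(y_*,0)\ne0$. So
$1/q_0$ is a symbol for $y$ near $y_*$. Next, for $f\in\E_k$,
\[
\Q_1f\equiv Tf\pmod{\E_k'},\qquad T:=X\cdot\nabla_y+\ell_1(y,0)-e_1 .
\]
By \eqref{transp}, the equation $(X\cdot\nabla+\omega-e_1)a_0=0$ has a
nonvanishing solution near $K$ with $a_0(0)=1$. By \eqref{sub},
\begin{equation}\label{U0}
U_0:=a_0\,e^{\pm iM\partial_n\phi}\quad\text{satisfies}\quad TU_0=0 .
\end{equation}

\begin{proposition}\label{wkb}
There are numbers $\zeta_p$, with $\zeta_1=e_1$, and amplitudes $U_p\in\E_p$
with the following property. For $N\ge0$, set
\[
z_N:=\sum_{p=1}^{N+1}\zeta_ph^p,\qquad U^N:=\chi_N(y)\sum_{p=0}^Nh^pU_p(y,s/h),
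\]
where $\chi_N\in C_0^\infty(\mathcal B)$ equals $1$ near $K$ and is supported
close enough to $K$. Then $\Q(z_N)U^N=\Oh(h^N\la t_+\ra^{C_N})$ near $K$, where
$t_+:=\max(t,0)$.
\end{proposition}

\begin{proof}
We allow ourselves to rewrite formal series by means of (d) and of the identity
$s=ht$. This changes their values near $K$ by $\Oh(h^\infty)$ only. We prove by
induction that the formal residual satisfies
\begin{equation}\label{Hp}
\Q(z_p)\sum_{k\le p}h^kU_k\ \in\ h^{p+1}\E_p'+\sum_{k>p}h^{k+1}\E_k .
\end{equation}
For $p=N$, together with the remainder bounds in \eqref{taylor}, this proves the
proposition. For $p=0$, it follows from $\Q_0U_0=0$ and \eqref{U0}.

Assume \eqref{Hp} at step $p-1$. Call \emph{admissible} the terms on the right
of \eqref{Hp} at step $p$. Modulo admissible terms, the residual is
$h^pf'+h^{p+1}f$, with $f'\in\E'_{p-1}$ and $f\in\E_p$. Adding $h^pu$ to the
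amplitude, with $u\in\E_p$, changes it by $h^p\Q_0u+h^{p+1}Tu$. We make three
kinds of corrections, and $U_p$ is their sum. Below, $\chi_*(y)$ is a cutoff with
small support, equal to $1$ near $y_*$.

\emph{Removal of $f'$.} By (b) and (c), we can take
$u:=-\chi_*D_t^{-1}q_0(y,D_t)^{-1}f'\in\E_p$. This replaces $h^pf'$ by
$h^p(1-\chi_*)f'$, which is of order $h^{p+1}$ by (d). By (a), the residual is
now $h^{p+1}\sum_{m\le p}c_m(y)\Lambda^m$, modulo admissible terms.

\emph{Removal of the logarithms.} Let $c_m\Lambda^m$ be the top term, with
$m\ge1$. Since $X$ is transversal to $\{s=0\}$ at $y_*$, the equation
$T(sb)=-c_m$ has a smooth solution $b(y)$ near $y_*$. Take
$u:=\chi_*sb\,\Lambda^m$. Then
\[
h^p\Q_0u=h^{p+1}\chi_*b\,t\,\Q_0\Lambda^m\in h^{p+1}\E_{m-1}.
\]
The function $c_m\Lambda^m+Tu$ vanishes near $y_*$, so by (d) it contributes
only to $c_0$ and to admissible terms. The degree in $\Lambda$ has dropped.
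After at most $p$ such steps, the residual is $h^{p+1}c_0(y)$.

\emph{Removal of $c_0$.} Adding $\zeta_{p+1}h^{p+1}$ to $z$ changes the residual
by $-\zeta_{p+1}h^{p+1}U_0$; the change of $g$ produces only admissible terms.
Take $\zeta_{p+1}:=c_0(0)$ and $u:=U_0b$, where $b$ solves
$X\cdot\nabla b=\zeta_{p+1}-c_0/U_0$ by \eqref{transp}. Then $\Q_0u=0$ and
$Tu=\zeta_{p+1}U_0-c_0$, which gives \eqref{Hp}.
\end{proof}

\section{Agmon Estimates}

For a large constant $C_0$, we use the Lipschitz weight
\[
\Phi(y):=\int_0^{\min(\phi(y),S)}\Big(1-\frac{C_0h}{r}\Big)_+dr,\qquad
\psi:=\phi-\Phi .
\]
It vanishes on $\{\phi\le C_0h\}$, is constant outside $K$, and satisfies
\begin{equation}\label{Phi}
\min(\phi,S)-Ch\ln\tfrac1h\ \le\ \Phi\ \le\ \min(\phi,S).
\end{equation}
Almost everywhere, $\nabla\psi=\beta\nabla\phi$, where
$\beta=\min(1,C_0h/\phi)$ in $K$ and $\beta=1$ outside $K$.

\begin{proposition}\label{agmon}
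If $\tau_0$ is small enough and $C_0$ is large enough, then, for
$z\in\mathcal D$ and $u\in H^1$,
\[
\|e^{\Phi/h}u\|_1\le Ch^{-1}\|e^{\Phi/h}Q(z)u\|_{-1}+C\|u\| .
\]
\end{proposition}

\begin{proof}
Set $w:=e^{\Phi/h}u$. Until the last step, the constants do not depend on $C_0$.

The weight commutes with the multiplication by $g$. So, by \eqref{conj}, the last
two terms of \eqref{defQ} contribute $\Oh(h)\|w\|_1^2$ to
$\la e^{\Phi/h}Q(z)u,w\ra$. By \eqref{conj} and \eqref{form}, the part
$\tau\check c$ of the potential contributes at most
$C_1\tau\|hDw\|^2+Ch\|w\|_1^2$ in modulus.

What remains is $\la e^{-\psi/h}Le^{\psi/h}w,w\ra$. In \eqref{L}, this
conjugation replaces $hD$ by $hD-i\nabla\psi$. By Lemma~\ref{calc}\,(ii), the
conjugates of the $B_{jk}$ have norm at most $C_1$. Since $X$ is real,
$\Re\la iX\cdot hDw,w\ra=\Oh(h)\|w\|^2$. Altogether,
\begin{multline*}
\Re\la e^{\Phi/h}Q(z)u,w\ra\ge(1-C_1\tau)\|hDw\|^2\\
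+\big\la\big(W+X\cdot\nabla\psi-(1+C_1\tau)|\nabla\psi|^2\big)w,w\big\ra-Ch\|w\|_1^2 .
\end{multline*}
By Lemma~\ref{WX} and $0\le\beta\le1$, for small $\tau$ the function in
parentheses is at least
\[
W+\tfrac12\beta|\nabla\phi|^2\ \ge\ \beta\phi/C .
\]
On $\{\phi\ge C_0h\}$ we have $\beta\phi\ge C_0h$, and on the complement $w=u$.
For $C_0$ large enough, we obtain
\[
h\|w\|_1^2\le\Re\la e^{\Phi/h}Q(z)u,w\ra+Ch\|u\|^2,
\]
and the result follows.
\end{proof}

\section{Comparison Between Formal and True Solution}

\begin{proposition}\label{compare}
We have $\lambda_j\sim\sum_{p\ge1}\zeta_ph^p$. For every large $N$, the function
$w_N:=e^{-\phi/h}U^N$ satisfies $\|e^{\Phi/h}w_N\|_1=\Oh(1)$, and there is
$v\in\ker Q(\lambda_j)$ such that
\[
\|e^{\Phi/h}(v-w_N)\|_1=\Oh(h^{N-n}).
\]
\end{proposition}

\begin{proof}
We have $\psi\ge(\phi-S)_+$. Hence, by \eqref{convex},
$e^{-\psi/h}\le e^{-\sigma t_+}$ near $K$, and $e^{-\psi/h}$ is exponentially
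small outside any neighborhood of $K$. This absorbs the growth of the amplitudes
as $t\to+\infty$, and gives $\|e^{\Phi/h}w_N\|_1=\Oh(1)$. With \eqref{QQ} and
Proposition~\ref{wkb}, it also gives
\[
\|e^{\Phi/h}Q(z_N)w_N\|_{-1}=\Oh(h^N).
\]
By Laplace's method, $\|w_N\|$ is of exact order $h^{n/4}$. Lemma~\ref{spec}
then gives $\lambda_j-z_N=\Oh(h^{N-n/4})$, and provides $v\in\ker Q(\lambda_j)$
with $\|v-w_N\|_1=\Oh(h^{N-1})$. By \eqref{conj}, the operator
$e^{\Phi/h}\partial_zQ(z)e^{-\Phi/h}$ is $\Oh(1)$ from $H^1$ to $H^{-1}$.
Therefore
\[
\|e^{\Phi/h}Q(\lambda_j)(v-w_N)\|_{-1}=\Oh(h^{N-n/4}),
\]
and we apply Proposition~\ref{agmon} to $v-w_N$.
\end{proof}

In particular, $\rho_1=e_1h+\Oh(h^2)$.

\section{Completion of the Proof}

Take $\theta=Mh$. Let $v_+\in\ker\widetilde Q^1_\theta(\rho_1)$ and
$v_-\in\ker\widetilde Q^0_{-\theta}(\lambda_0)$ be given by
Proposition~\ref{compare}. Since $\lambda_0$ is real,
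$Q^0_{-\theta}(\lambda_0)=Q^0_\theta(\lambda_0)^*$. Hence
\[
\big\la\big(\widetilde Q^1_\theta(\rho_1)-\widetilde Q^0_\theta(\lambda_0)\big)v_+,v_-\big\ra=0 .
\]
Put $t_j:=t-iM-\lambda_j/h$. Then
\[
g_1(t_1)-g_0(t_0)=\frac{\rho_1-\lambda_0}{h\,t_0t_1}+\Gamma,\qquad
\Gamma:=\frac{e^{-t_0^2/M^2}}{t_0}.
\]
We obtain the exact formula
\begin{equation}\label{exact}
(\rho_1-\lambda_0)\,I=-hJ,
\end{equation}
where
\[
I:=\la v_+,v_-\ra+\big\la(t_0t_1)^{-1}\widetilde R_\theta v_+,\widetilde R_{-\theta}v_-\big\ra,
\qquad
J:=\big\la\Gamma\,\widetilde R_\theta v_+,\widetilde R_{-\theta}v_-\big\ra .
\]
We indicate by a subscript $\pm$ the objects of Section~4 for the two cases. By
Proposition~\ref{compare}, \eqref{far} and \eqref{conj},
\begin{equation}\label{Rv}
e^{\Phi/h}\widetilde R_{\pm\theta}v_\pm=e^{-\psi/h}A_\pm U^N_\pm+\Oh(h^{N-n})
\quad\text{in }L^2,
\end{equation}
and the left side is $\Oh(1)$.

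\emph{The factor $I$.} We may replace $v_\pm$ by their approximations, with an
error $\Oh(h^{N-n})$. By \eqref{Phi}, only a neighborhood of $0$ contributes.
There, by (d), the amplitudes have expansions in powers of $h$. So does
$(t_0t_1)^{-1}$, which is $\Oh(h^2)$. Laplace's method gives
\begin{equation}\label{I}
I=h^{\frac n2}\sum_{\ell\le N}I_\ell h^\ell+\Oh(h^{N-n}),\qquad
I_0=\pi^{\frac n2}\det\phi''(0)^{-\frac12}.
\end{equation}

\emph{The factor $J$.} By \eqref{convex} and \eqref{Phi},
\[
|\Gamma|\,e^{-2\Phi/h}\le Ch^{-N_0}e^{-t^2/2M^2+C|t|}e^{-2S/h}
=\Oh(h^{-N_0}e^{-2S/h}),
\]
where $N_0$ does not depend on $N$. Thus \eqref{Rv} gives
\[
J=\int\Gamma\,e^{-2\phi/h}\,A_+U^N_+\,\overline{A_-U^N_-}\,dy
+\Oh(h^{N-n-N_0}e^{-2S/h}).
\]
Outside any neighborhood of $y_*$, we have
$\Gamma e^{-2\phi/h}=\Oh(h^\infty e^{-2S/h})$. Near $y_*$, \eqref{taylor} gives
\[
A_+U^N_+\,\overline{A_-U^N_-}\sim\sum_{p\ge0}h^pG_p(y,t),
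\]
where $G_p$ is a polynomial of degree at most $p$ in $\ln h$, with smooth
coefficients of polynomial growth in $t$. The principal symbol of $A_\pm$ at
$(y_*,0)$ is $r_{1,2}(\rho_+)$, by Lemma~\ref{geom}. So \eqref{U0} gives
\[
G_0(y_*,t)=|r_{1,2}(\rho_+)a_0(y_*)|^2e^{2iM\sigma}.
\]
We substitute $y_n=\mu+ht$ and write
\[
\phi(y)/h=\phi(y',\mu)/h+t\int_0^1\partial_n\phi(y',\mu+rht)\,dr .
\]
Then we expand in powers of $h$ everything except $e^{-2\phi(y',\mu)/h}$ and the
powers of $\ln h$. The coefficients and the remainders are integrable in $t$,
thanks to the Gaussian in $\Gamma$. The function $\phi(\cdot,\mu)$ has a
nondegenerate minimum $S$ at $y_*'$. Laplace's method in $y'$ therefore gives
\begin{equation}\label{J}
J=h^{\frac{n+1}2}e^{-2S/h}\sum_{0\le m\le\ell\le N}J_{\ell,m}h^\ell\big(\ln\tfrac1h\big)^m
+\Oh(h^{N-n-N_0}e^{-2S/h}).
\end{equation}
In terms of the variable $u=t-iM-e_1$, the leading coefficient is
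\[
J_{0,0}=\frac{\pi^{\frac{n-1}2}\,|r_{1,2}(\rho_+)a_0(y_*)|^2\,e^{-2\sigma e_1}}
{\det\phi''_{y'y'}(y_*)^{1/2}}
\int_{\R-iM}\frac{e^{-u^2/M^2-2\sigma u}}{u}\,du .
\]
The contour passes below the pole. So the last integral is a real principal
value plus $i\pi$.

Since $\lambda_0$ is real, \eqref{exact} gives $\Im\rho_1=-h\Im(J/I)$. The
integer $N$ is arbitrary, and dividing \eqref{J} by \eqref{I} preserves the
condition $m\le\ell$. This proves the expansion in Theorem~\ref{main}, with
\begin{equation}\label{f00}
f_{0,0}=\frac{\Im J_{0,0}}{I_0}
=\sqrt\pi\left(\frac{\det\phi''(0)}{\det\phi''_{y'y'}(y_*)}\right)^{\frac12}
e^{-2\sigma e_1}\,|a_0(y_*)|^2\,|r_{1,2}(\rho_+)|^2 .
\end{equation}
As $a_0$ does not vanish, $f_{0,0}>0$ when $r_{1,2}(\rho_+)\ne0$. \qed

\appendix
\section{Proof of Lemma \ref{split}}\label{app}

For an amplitude $b(\eta,\zeta,Y)$, let $\mathcal T(b)$ be the operator whose
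kernel, after semiclassical Fourier transformation, is
\[
(2\pi h)^{-n}\int e^{-iY\cdot(\eta-\zeta)/h}\,b(\eta,\zeta,Y)\,dY .
\]
On the Fourier side, this is an ordinary pseudodifferential operator. Write
$F(\eta)-F(\zeta)=(\eta-\zeta)\cdot G(\eta,\zeta)$, with
$G:=\int_0^1\nabla F(r\eta+(1-r)\zeta)\,dr$. The change of variables $Y=x+G$
gives
\[
\widetilde c=\mathcal T\big(c(Y-G(\eta,\zeta))\big).
\]
The components of $G$ are real quadratic forms, and the last one,
$G_n=\frac13(\eta^2+\eta\cdot\zeta+\zeta^2)$, is positive definite.

Set $\chi^{(0)}:=\chi$ and $\chi^{(j)}(r):=\chi(2^{-j}r)-\chi(2^{1-j}r)$ for
$j\ge1$. The latter function is supported in $[2^j,2^{j+2}]$. Put
$b_j:=\chi^{(j)}(Y_n)\,c(Y-G)$. Then $\widetilde c=\sum_j\mathcal T(b_j)$, weakly
on functions whose Fourier transform is in $C_0^\infty$.

Let $Y$ be real with $Y_n\le2^{j+2}$, and let
$|\Im\eta|,|\Im\zeta|\le2\nu2^{-j/2}$. Set $x:=Y-G$ and
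$\varrho:=|\Re\eta|+|\Re\zeta|$. Since $G_n$ is positive definite,
\[
\varrho^2\le C(\Re G_n+1)=C(Y_n-\Re x_n+1)\le C2^j\la\Re x_n\ra .
\]
Hence $|\Im x|\le C\nu2^{-j/2}\varrho\le C\nu\la\Re x_n\ra^{1/2}$. For small
$\nu$, this means that $x\in\widetilde{\mathcal S}_{\delta/2}$. By \eqref{H2} and
Cauchy's inequalities, $b_j$ is holomorphic in $(\eta,\zeta)$ and
\[
\partial^\alpha b_j=\Oh(2^{j|\alpha|/2})\qquad\text{for }\
|\Im\eta|,|\Im\zeta|\le\nu2^{-j/2}.
\]

We define $\widehat c:=\mathcal T(b_0)+(1-\chi(y_n))c(y)$. The left symbol of
$\mathcal T(b_0)$ is
\[
(2\pi h)^{-n}\iint e^{i(y-Y)\cdot k/h}\,b_0(\eta+k,\eta,Y)\,dY\,dk .
\]
It belongs to $\Sym_\nu$. Its expansion has the stated form because
$G(\eta,\eta)=\nabla F(\eta)$ and $\partial_\eta G(0,0)=0$. The operator
$\check c:=\widetilde c-\widehat c$ is uniformly bounded, since $\U$ is unitary.

For $j\ge1$ and $\nu_j:=\nu2^{-j/2}$, a shift of the $\eta$-contour gives
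\[
\mathcal T(b_j)=e^{\nu_jy_n/h}\,
\mathcal T\big(e^{-\nu_jY_n/h}\,b_j(\eta-i\nu_j\e,\zeta,Y)\big).
\]
Since $Y_n\ge2^j$ on the support of $b_j$,
\[
\|\mathbf 1_{y_n\le1}\mathcal T(b_j)\|\le Ch^{-C}2^{Cj}e^{-\nu2^{j/2}/2h}.
\]
The sum over $j\ge1$ is $\Oh(e^{-\nu/2h})$. Shifting $\zeta$ instead of $\eta$
gives the same bound for $\mathcal T(b_j)\mathbf 1_{y_n\le1}$. This proves
\eqref{far}.

Finally, write $\check c=(\widetilde c-c)-(\widehat c-c)$. The principal symbol
of $\widehat c-c$ vanishes to second order at $\eta=0$. So this operator
satisfies \eqref{form}, by Lemma~\ref{calc}\,(iii). For the other one,
\[
\widetilde c-c=\int_0^1e^{-irF(hD)/h}\,\frac1{ih}[F(hD),c]\,e^{irF(hD)/h}\,dr .
\]
The operator $h^{-1}[F(hD),c]$ is a sum of terms
$h^{2-|\alpha|}f_\alpha(y)(hD)^\alpha$, $|\alpha|\le2$, whose coefficients are
bounded with their derivatives. Its form is therefore bounded by
$C_1(\|hDw\|^2+h^2\|w\|^2)$. The operators $e^{irF(hD)/h}$ preserve both norms,
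and \eqref{form} follows. \qed

\end{document}
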